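\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\loc}{_{\mathrm{loc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Threshold for Relaxation of Excited States\\ in Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^3$ with a potential that has two bound states. Under a Fermi golden rule of any order, we determine exactly which small localized data relax to a nonlinear ground state. Once the excited and dispersive components are fixed, relaxation fails for one and only one value of the ground state component, and this value is a Lipschitz function of the other two. In particular, almost every solution relaxes. In the energy space, for the resonance of lowest order, the data converging to excited states still form a manifold of codimension two, but the exceptional value is no longer unique.
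\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{Sch}
i\partial_t\psi=H\psi+\lambda|\psi|^2\psi,\qquad H=-\Delta+V,\qquad \psi(0)=\psi_0,
\end{equation}
in $\R^3$, where $V$ is a real decaying potential and $\lambda\neq0$ is real. Our question is which small solutions end up at a nonlinear ground state.

We write $r$ for the space variable, $\bk r=1+|r|$, $(f,g)=\int\bar fg$ and $\bk{f,g}=\Re(f,g)$. The mass and the energy,
\[
M(\psi)=\tfrac12\norm\psi_{L^2}^2,\qquad \cH(\psi)=\tfrac12\bk{\psi,H\psi}+\tfrac\lambda4\norm\psi_{L^4}^4,
\]
are conserved. Small $H^1$ data therefore give global solutions that stay small, and the flow at a fixed time is a smooth local diffeomorphism of $H^1$. We make the following assumptions.

\smallskip\noindent{\bf Assumption A0}: $H$ has exactly two eigenvalues $e_0<e_1<0$. They are simple, with real normalized eigenfunctions $\phi_0,\phi_1$. We let $P_d$ be the projection on their span and $P_c=1-P_d$.

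\smallskip\noindent{\bf Assumption A1}: Put $\omega_j=e_1+j(e_1-e_0)$. For some integer $N\ge1$ we have $\omega_{N-1}<0<\omega_N=:\omega$, and
\[
\gamma:=\Im\,(G,(H-\omega-i0)^{-1}G)>0 .
\]
Here $G$ is given by the finite recursion in Lemma \ref{profile}. The case $N=1$ is $e_0<2e_1$, and then $G=\lambda P_c\phi_0\phi_1^2$.

\smallskip\noindent{\bf Assumption A2}: $|V|+|\nabla V|\le C\bk r^{-3-\sigma}$ for some $\sigma>0$, and $0$ is neither an eigenvalue nor a resonance of $H$.

\smallskip
From $\phi_j$ there bifurcates a family $Q_j(z)=z\phi_j+O(|z|^3)$ of solutions of $HQ+\lambda|Q|^2Q=EQ$, parametrized by $z=(\phi_j,Q_j(z))\in\C$. These are the nonlinear ground states ($j=0$) and excited states ($j=1$). Let $\norm f_{L^2\loc}=\norm{\bk r^{-4}f}_{L^2}$. We say that $\psi$ \emph{converges to} $Q_j(\rho)$ if
\[
\inf_\theta\norm{\psi(t)-Q_j(\rho)e^{i\theta}}_{L^2\loc}\to0\qquad(t\to\infty),
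\]
and that $\psi$ \emph{relaxes} if it converges to $Q_0(\rho)$ for some $\rho>0$. Small data have a unique decomposition
\begin{equation}\label{dec}
\psi_0=x_0\phi_0+Q_1(y_0)+\xi_0,\qquad \xi_0=P_c\xi_0 .
\end{equation}
Tsai and Yau \cite{TY1} proved the following, for somewhat more regular $V$.

\medskip\noindent{\bf Theorem A} {\it Let $N=1$, and let $\psi_0$ have small norm $n$ in $Y'=H^1\cap\bk r^{-4}L^2$. If $|y_0|\ge n/2$, $|x_0|\ge2ne^{-1/n}$ and $|x_0|\ge Cn^2\norm{\xi_0}_{Y'}$, then $\psi$ relaxes, at the exact rate $t^{-1/2}$.}

\medskip
Their stated goal was the \emph{generic relaxation property}: the data converging to excited states should have measure zero. In \cite{TY2} they constructed such solutions from final data, and conjectured that these fill the stable manifold. For $N=1$ they proved in \cite{TY3} that every small localized solution converges to a ground state, an excited state or zero, and conjectured that the last two cases have measure zero. Soffer and Weinstein \cite{SW} obtained a similar classification. For more eigenvalues see \cite{T,NPT}. Cuccagna and Maeda \cite{CM1,CM2,CM3} extended the classification to $H^1$ and to general spectra, and proved in \cite{CM1} that excited states are orbitally unstable. The classification does not say which data lead to which limit, and to our knowledge the measure zero conjecture has remained open.

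We replace the conditions of Theorem A by a necessary and sufficient one, valid for all small data in $Y=H^1\cap L^1\supset Y'$ and for every $N$. A set is called \emph{null} if it has measure zero for every Gaussian measure with full support.

\begin{theorem}\label{main}
Assume A0--A2. There are $n_0,C_*>0$ and a complex function $h$ on $\{|y_0|+\norm{\xi_0}_Y\le n_0\}$ such that
\begin{gather*}
|h(y_0,\xi_0)|\le C(|y_0|+\norm{\xi_0}_Y)^2\norm{\xi_0}_Y,\\
|h(y_0,\xi_0)-h(y_0',\xi_0')|\le C(|y_0-y_0'|+\norm{\xi_0-\xi_0'}_{L^2}),
\end{gather*}
and the following hold for the data \eqref{dec} with $(y_0,\xi_0)$ in this set and $|x_0|\le n_0$. Put $n=|x_0|+|y_0|+\norm{\xi_0}_Y$.

(i) The solution relaxes if and only if $x_0\ne h(y_0,\xi_0)$. The data that do not relax form a null subset of $Y$.

(ii) If $x_0=h(y_0,\xi_0)$, then $\psi$ converges to $Q_1(\rho)$ for some $\rho\ge0$ with $\rho=|y_0|+O(n^3)$.

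(iii) If $x_0\neq h(y_0,\xi_0)$, then the limit $Q_0(\rho)$ has $\rho^2=|x_0|^2+\frac N{N+1}|y_0|^2+O(n^4)$. Let $E_\infty$ be its frequency. If also $|y_0|\ge C_*n^3$, there is a phase with $\dot\Theta=-E_\infty+O(t^{-1/N})$ such that, for large $t$,
\[
C_1t^{-1/(2N)}\le\norm{\psi(t)-Q_0(\rho)e^{i\Theta(t)}}_{L^2\loc}\le C_2t^{-1/(2N)} .
\]
The constants in these two time asymptotics depend on the solution.
\end{theorem}

The main new statement is (i). It includes $N\ge2$, where the excited states are linearly stable \cite{TY2}. Part (iii) carries the remaining conclusions of \cite{TY1} up to the threshold. Rates of this form appear in \cite{GS}, and mass formulas of this form in \cite{GW,Ma}.

It is natural to ask whether $Y$ can be replaced by $H^1$. In the case $N=1$ of Theorem A, generic relaxation survives but uniqueness does not.

\begin{theorem}\label{energy}
Assume A0--A2 with $N=1$.

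(i) The data in a small ball of $H^1$ that converge to a nonzero excited state form a Lipschitz submanifold of real codimension two. This set is null in $H^1$.

(ii) For every small $n$ there is a pair $(y_0,\xi_0)$ with $|y_0|+\norm{\xi_0}_{H^1}\le Cn$ for which two different values of $x_0$, both with $|x_0|\le Cn$, give solutions that do not relax.
\end{theorem}

We do not know whether Theorem \ref{energy}(i) holds for $N\geq2$. We do not treat more than two eigenvalues, nor the borderline cases $\omega_j=0$.

\medskip\noindent{\bf Resonance induced growth and the idea of the proof.}
In suitable coordinates, the ground and excited amplitudes $x,y$ formally satisfy
\[
\tfrac d{dt}|x|^2=2N\gamma|b|^2,\qquad \tfrac d{dt}|y|^2=-2(N+1)\gamma|b|^2,\qquad b=\bar x^Ny^{N+1}.
\]
So $|x|$ can decrease only by absorbing incoming radiation. We show that a solution with $x(t)\to0$ must then decay at a definite rate, and we compare two such solutions. Their phases drift apart linearly in time. The decay is fast enough to pay for this drift, with the help of the growth rate $\gamma|y|^4$ when $N=1$. This gives uniqueness of the threshold, and a degree argument gives existence.

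The profile and the modulation identity of Section 2 are two-mode versions of those of Cuccagna and Maeda \cite{CM2,CM3}, and we reprove what we need. The space $L^1\cap L^{4/3}$ and the kernel $k$ below are used in \cite{TY3}. Combining a cone estimate with a topological argument is classical for invariant manifolds \cite{BJ}. See \cite{Sc,Na} for stable manifolds of other, exponentially unstable, solitons.

\section{The threshold: The set up}

Throughout, $\sup_t\norm{\psi(t)}_{H^1}\les n$ with $n$ small. Implicit constants depend only on $V$ and $\lambda$ unless we say otherwise. Let
\[
\Sigma=\{f:\bk r^2f\in H^2\},\qquad B=L^1\cap L^{4/3},\qquad B^*=L^\infty+L^4 .
\]
An unlabelled norm $\norm\cdot$ is that of $B^*$. It lies between the $L^2\loc$ and $H^1$ norms. The inequalities of H\"older and Sobolev give
\begin{equation}\label{tri}
\norm{f_1f_2g}_B\les\norm{f_1}_{H^1}\norm{f_2}_{H^1}\norm g,\qquad
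\norm{fg_1g_2}_B\les\norm f_\Sigma\norm{g_1}\norm{g_2}.
\end{equation}

\subsection{Nonlinear bound states}

Let $z=(x,y)\in\C^2$, $I=(|x|^2,|y|^2)$ and $b=\bar x^Ny^{N+1}$. We write $D$ for the real derivative in $z$.

\begin{lemma}\label{profile}
For small $z$ there are a smooth $\Sigma$-valued function $\Phi(z)=x\phi_0+y\phi_1+O(|z|^3)$, smooth real functions $\varpi_j(I)$ with $\varpi_j(0)=e_j$, and a real $G=P_cG\in\Sigma$ such that, with $X(z)=-i(\varpi_0x,\varpi_1y)$,
\begin{equation}\label{R}
R:=\cH'(\Phi)-iD\Phi\,X=bG+bR_++\bar bR_- .
\end{equation}
Here $R_\pm$ are smooth and $O(|z|^2)$ in $\Sigma$. The map $\Phi$ commutes with conjugation and with multiplication by $e^{i\theta}$, and $\Phi(x,0)=Q_0(x)$, $\Phi(0,y)=Q_1(y)$.
\end{lemma}

\begin{proof}
Let $z^{(j)}=\bar x^jy^{j+1}$ for $j\ge0$ and $z^{(j)}=x^{|j|}\bar y^{|j|-1}$ for $j<0$. This monomial has degree $|2j+1|$. Along the flow of $X$ it rotates with frequency $\varpi^{(j)}=\varpi_1+j(\varpi_1-\varpi_0)$. Take
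\[
\Phi=\sum_{j=-N-1}^Nz^{(j)}\Phi_j(I),\qquad \Phi_j\in\Sigma\text{ real}.
\]
The product $z^{(j)}\overline{z^{(l)}}z^{(m)}$ is $z^{(j-l+m)}$ times a monomial in $I$. Hence $\lambda|\Phi|^2\Phi=\sum_jz^{(j)}C_j$, where $C_j$ is a polynomial in $I$ and the $\Phi_l$. At $I=0$, $C_j$ contains only those $\Phi_l$ for which $z^{(l)}$ has lower degree than $z^{(j)}$. We impose $(\phi_0,\Phi_{-1})=(\phi_1,\Phi_0)=1$, $P_c\Phi_N=0$ and
\[
(H-\varpi^{(j)})\Phi_j+C_j=0\quad(-N-1\le j<N),\qquad (H-\varpi^{(N)})\Phi_N+P_dC_N=0 .
\]
For $\mu<0$, the operator $H-\mu:\Sigma\to\bk r^{-2}L^2$ is Fredholm of index zero, and it is invertible unless $\mu=e_0$ or $e_1$. So at $I=0$ the system is solved recursively, starting from $\Phi_{-1}=\phi_0$, $\Phi_0=\phi_1$, $\varpi_j=e_j$. Its linearization is triangular with invertible diagonal blocks, and the implicit function theorem solves it for small $I$.

Define $G=P_cC_N|_{I=0}$. Then $R=bP_cC_N+\sum z^{(j)}C_j$, summed over $j>N$ and $j<-N-1$. Each of these $z^{(j)}$ is $b$ or $\bar b$ times a monomial of degree at least two. Finally, $R=0$ on the axes, which identifies $\Phi$ there.
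\end{proof}

\subsection{Equations}

Each $\xi=P_c\xi\in L^2+L^\infty$ has a unique correction $\eta=\xi+\pi(z)\xi$, with $\pi(z)\xi$ in the range of $P_d$, such that
\begin{equation}\label{orth}
\bk{i\eta,D\Phi(z)\zeta}=0\qquad\text{for all }\zeta\in\C^2 .
\end{equation}
The real-linear map $\pi(z)$ is smooth in $z$ and of size $O(|z|^2)$. By the inverse function theorem, $\psi=\Phi(z)+\eta$ defines smooth coordinates $(x,y,\xi)$ near $0$, in $L^2$ and in $H^1$. They commute with conjugation.

The values $(x(0),y(0),\xi(0))$ are not quite the $(x_0,y_0,\xi_0)$ of \eqref{dec}. The difference is a map with Lipschitz constant $O(n^2)$ from $\C^2\times L^2$ to $\C^2\times\Sigma$, and it vanishes on the excited states. In particular,
\begin{equation}\label{change}
|x(0)-x_0|+|y(0)-y_0|+\norm{\xi(0)-\xi_0}_\Sigma\les n^2(|x_0|+\norm{\xi_0}_{L^2}).
\end{equation}

\begin{lemma}\label{eqs}
Equation \eqref{Sch} takes the form
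\begin{equation}\label{sys}
\dot z=X(z)+a,\qquad i\dot\xi=H\xi+bG+F+\lambda P_c|\xi|^2\xi ,
\end{equation}
where $a=(a_x,a_y)\in\C^2$ and $F\in B$ are smooth functions of $(z,\xi)\in\C^2\times P_cB^*$ near $0$. With $s=|z|+\norm\xi$,
\begin{equation}\label{aF}
|a|\les|z|^2|b|+|x|^{N-1}|y|^N|z|\norm\xi+s\norm\xi^2,\qquad |a|+\norm F_B\les s^2(|b|+\norm\xi).
\end{equation}
\end{lemma}

\begin{proof}
Define $a=\dot z-X$ and $\mathcal N=\lambda(2\Phi|\eta|^2+\bar\Phi\eta^2+|\eta|^2\eta)$. Then
\begin{equation}\label{eta}
i\dot\eta+iD\Phi\,a=\cH''(\Phi)\eta+R+\mathcal N .
\end{equation}
Differentiating \eqref{orth} in $t$ and \eqref{R} in $z$ gives
\begin{gather*}
\bk{i\dot\eta,D\Phi\zeta}=-\bk{i\eta,D^2\Phi(X+a,\zeta)},\\
\cH''(\Phi)D\Phi\zeta=iD^2\Phi(X,\zeta)+iD\Phi\,DX\zeta+DR\,\zeta .
\end{gather*}
We pair \eqref{eta} with $D\Phi\zeta$ and use \eqref{orth}. The terms containing $X$ cancel, and
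\begin{equation}\label{mod}
\bk{iD\Phi\,a,D\Phi\zeta}-\bk{i\eta,D^2\Phi(a,\zeta)}=\bk{\eta,DR\,\zeta}+\bk{R+\mathcal N,D\Phi\zeta}.
\end{equation}
The left side is $\bk{ia,\zeta}+O(s^2|a||\zeta|)$, so \eqref{mod} determines $a$ smoothly. Since $G\perp\phi_0,\phi_1$, we have $\bk{R,D\Phi\zeta}=O(|z|^2|b||\zeta|)$. Also $\norm{DR}_\Sigma\les|x|^{N-1}|y|^N|z|$. This proves the bounds on $a$. Applying $P_c$ to \eqref{eta} gives
\[
F=P_c\big[R-bG-iD\Phi\,a+\lambda(|\psi|^2\psi-|\Phi|^2\Phi-|\xi|^2\xi)\big].
\]
Each cubic term here has a factor in $\Sigma$ and a factor linear in $\xi$, so \eqref{tri} applies.
\end{proof}

\subsection{Normal form for the amplitudes}

Let $\mathcal E_j(M)$ be the energy of the $Q_j$ with mass $M$. It is smooth for small $M\geq0$, and $\mathcal E_j'$ is the frequency of $Q_j$. Put
\[
\mathcal L_j=\mathcal E_j(M(\Phi))-\cH(\Phi),\quad J=\frac{2\mathcal L_1}{e_1-e_0},\quad K=\frac{2\mathcal L_0}{e_0-e_1},\quad \Pi=\bk{\xi,-ibG}.
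\]

\begin{lemma}\label{JK}
We have $J=|x|^2(1+O(|z|^2))$ and $K=|y|^2(1+O(|z|^2))$. Along \eqref{sys},
\begin{align}
|\dot J-2N\Pi|&\les s^2|b|(|b|+\norm\xi)+s|x|\norm\xi^2,\label{J}\\
|\dot K+2(N+1)\Pi|&\les s^2|b|(|b|+\norm\xi)+s|y|\norm\xi^2.\label{K}
\end{align}
\end{lemma}

\begin{proof}
Both $\mathcal L_j$ and $D\mathcal L_j$ vanish on the axis where $\Phi=Q_j$. Also $2\mathcal L_j=(e_j-e_0)|x|^2+(e_j-e_1)|y|^2+O(|z|^4)$. Taylor's formula gives the first claim.

Fix $j$, and let $\mu=\mathcal E_j'(M(\Phi))$ and $W=X+i\mu z$. Since $D\Phi(iz)=i\Phi$, we have $\cH'(\Phi)-\mu\Phi=iD\Phi\,W+R$. Gauge invariance, followed by \eqref{mod} with $\zeta=W$, gives
\begin{align*}
\dot{\mathcal L}_j&=-\bk{iD\Phi\,W+R,D\Phi(W+a)}\\
&=\bk{\eta,DR\,W}-\bk{R,D\Phi\,a}+\bk{i\eta,D^2\Phi(a,W)}+\bk{\mathcal N,D\Phi\,W}.
\end{align*}
The field $W$ vanishes on the same axis. So $|W|\les|x|$ for $j=1$, and $|W|\les|y|$ for $j=0$. From $Db\,W=-i(\varpi^{(N)}-\mu)b$ we get $DR\,W=-i(\omega-e_j)bG+O(|z|^2|b|)$. Now use \eqref{aF}, $\omega-e_1=N(e_1-e_0)$ and $\omega-e_0=(N+1)(e_1-e_0)$.
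\end{proof}

\subsection{Linear estimates}

Under A2, Goldberg and Schlag \cite{GoS} proved that $\norm{e^{-itH}P_c}_{L^1\to L^\infty}\les|t|^{-3/2}$. By interpolation,
\begin{equation}\label{disp}
\norm{e^{-itH}P_cf}\les k(|t|)\norm f_B,\qquad k(t)=\min(t^{-3/4},t^{-3/2}).
\end{equation}
The kernel $k$ is integrable, and $k*k\les k$, where $*$ is convolution on $[0,\infty)$. The $TT^*$ argument and Sobolev's inequality give
\begin{equation}\label{free}
\norm{e^{-itH}P_cf}_{L^2_tB^*}\les\norm f_{L^2},\qquad \norm{e^{-itH}P_cf}\les\bk t^{-3/2}\norm f_Y .
\end{equation}
We also set $\Gamma=\int_0^\infty e^{i\omega t}(G,e^{-itH}G)\,dt$, so that $\Re\Gamma=\gamma$.

A weight $w(t)>0$ is \emph{admissible} if it is nonincreasing with $w(0)=1$, or equals $w_A=\min(\bk t,A)^{7/8}$ with $A\ge1$. We write $\norm f_p$ for $L^p$ norms in time and $\norm f_w=\norm{wf}_2$. For $\xi$ these refer to the function $\norm{\xi(t)}$. Let $k_L=k\mathbf 1_{t\ge L}$.

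\begin{lemma}\label{conv}
Uniformly in admissible $w$, in $L\ge1$ and in the interval $(0,T)$,
\[
\norm{k*f}_w\les\norm f_w,\qquad \norm{k_L*f}_w\les L^{-1/8}\norm f_w .
\]
\end{lemma}

\begin{proof}
Young's inequality handles the part of $\int k(t-s)f(s)\,ds$ where $w(t)\le2w(s)$. On the rest we have $w=w_A$, $\bk s\le A$ and $\bk t\ge2\bk s$. Hence $t-s\ge1$ and $w(t)\le2(t-s)^{7/8}$. Now use $\norm{t^{7/8}k_L}_2\les L^{-1/8}$ and $\int_{\bk s\le A}|f|\les\norm f_w$.
\end{proof}

\section{The threshold: The estimates}

The main result of this section is the following.

\begin{proposition}\label{cone}
Let $\psi,\psi'$ be solutions that do not relax, with data of size $O(n)$ in $Y$. Then
\begin{equation}\label{lip}
|x(0)-x'(0)|\les|y(0)-y'(0)|+\norm{\xi(0)-\xi'(0)}_{L^2}.
\end{equation}
\end{proposition}

\subsection{Estimates of the dispersive part}

We state the Fermi golden rule for a general pair $(b,\xi)$, because it will also be applied to differences.

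\begin{lemma}\label{FGR}
Suppose that $b\in C^1$ and $\xi\in C([0,\infty);P_cH^1)$ satisfy $i\dot\xi=H\xi+bG+P_c\tilde F$ and
\[
\norm{\tilde F}_B+|\dot b+i\omega b|\les n^2(|b|+\norm\xi)+f .
\]
Let $\ell(t)=\norm{e^{-itH}\xi(0)}$, $\ell^*=\ell+k*(\ell+f)$ and $\Pi=\bk{\xi,-ibG}$. Then, for all $L\ge1$,
\begin{gather}
\norm\xi\les\ell^*+k*|b|,\label{fa}\\
\begin{split}
\big|\Pi-\gamma|b|^2\big|\le{}&C|b|\big(L^{-1/2}|b|+k_L*|b|\big)\\
&+C_L|b|\big(n^2k*|b|+\ell^*+|b(0)|\mathbf 1_{t\le L}\big).
\end{split}\label{fb}
\end{gather}
For small $n$ and admissible $w$, on any interval $(0,T)$,
\begin{equation}\label{fc}
\int_0^Tw^2\Pi\ge c(\norm b_w^2+\norm\xi_w^2)-C(\norm\ell_w^2+\norm f_w^2+|b(0)|^2).
\end{equation}
\end{lemma}

\begin{proof}
Duhamel's formula gives $\norm\xi\le\ell+Ck*(|b|+f+n^2\norm\xi)$. Iterating and using $k*k\les k$, we obtain \eqref{fa}. Put $g=\norm{\tilde F}_B+|\dot b+i\omega b|$. By \eqref{fa}, $k*g\les\ell^*+n^2k*|b|$. Also
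\[
(G,\xi(t))=-i\int_0^t(G,e^{-isH}G)\,b(t-s)\,ds+O(\ell+k*g).
\]
If $s\le L\le t$, then $|b(t-s)-e^{i\omega s}b(t)|\le L^{3/2}(k*g)(t)$. The range $s>L$ contributes $O(k_L*|b|)$ to this integral and $O(L^{-1/2})$ to $\Gamma$. If $t\le L$, then $\sup_{[0,t]}|b|\le|b(0)|+L^{3/2}(k*g)(t)$. These bounds estimate $(G,\xi)+i\Gamma b$, and \eqref{fb} follows because $\Pi=\Re[i\bar b\,(G,\xi)]$.

For \eqref{fc}, multiply \eqref{fb} by $w^2$, integrate, and use Lemma \ref{conv} and \eqref{fa}. Fix $L$ large and then take $n$ small.
\end{proof}

By \eqref{tri} and \eqref{aF}, every small $H^1$ solution satisfies the hypothesis with $f=0$. So \eqref{J} gives
\begin{equation}\label{mono}
\int_0^Tw^2\dot J\ge c(\norm b_w^2+\norm\xi_w^2)-C(\norm\ell_w^2+|b(0)|^2).
\end{equation}
We may restart at any time $T$. Then $\ell$ is replaced by
\begin{equation}\label{lT}
\ell_T(t):=\norm{e^{-itH}\xi(T)}\le\ell(T+t)+C\int_0^Tk(T+t-s)(|b|+n^2\norm\xi)(s)\,ds .
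\end{equation}

\subsection{Estimates for bound states}

In what follows, $x(\infty)=0$ means that $x(t)\to0$.

\begin{lemma}\label{select}
Let $\norm{\psi_0}_{H^1}\les n$.

(i) We have $\norm b_2+\norm\xi_2\les n$, and $(N+1)J+NK$ varies by $O(n^4)$. As $T\to\infty$, $\ell_T\to0$ in $L^2\cap L^\infty$.

(ii) Both $|x|$ and $|y|$ have limits, and at most one limit is nonzero. If $\lim|x|>0$, then $\psi$ converges to $Q_0(\lim|x|)$. Otherwise it converges to $Q_1(\lim|y|)$.

(iii) If $x(T)=0$ for some $T\le\infty$, then on $(0,T)$, for $w=w_A$,
\begin{equation}\label{back}
\norm{wx}_\infty+\norm b_w+\norm\xi_w\les\norm\ell_w .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{mono} with $w=1$ and \eqref{free}. The second follows by adding multiples of \eqref{J} and \eqref{K}. Since $b\in L^2$ and $\dot b$ is bounded, $b\to0$. By density of $Y$ in $H^1$, $\ell\to0$. So $\norm\xi\to0$ by \eqref{fa}, and \eqref{lT} completes (i).

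Next, $|\dot J|+|\dot K|\les|b|^2+\norm\xi^2$ is integrable, so $J$ and $K$ converge. One of the limits is zero because $b\to0$. On each axis, the other function is strictly increasing in $|z|$. This gives (ii).

In (iii), $w$ is bounded and nondecreasing, so $\int_0^Tw^2\dot J\le-J(0)$. Since $|b(0)|^2\les n^4J(0)$, \eqref{mono} bounds the last two terms of \eqref{back}. Finally, $w(t)^2J(t)\les\int_t^Tw^2(|b|^2+\norm\xi^2)$.
\end{proof}

\begin{lemma}\label{decay}
Let $\norm{\psi_0}_Y\les n$ and $x(T)=0$ for some $T\le\infty$. Then, on $(0,T)$,
\begin{equation}\label{dk}
\norm{\bk t^{7/8}(|b|+\norm\xi)}_2+\norm{\bk t^{7/8}(|x|+\norm\xi)}_\infty+n^{-2}\norm a_1\les\norm{\xi(0)}_Y ,
\end{equation}
and $|x_0|\les n^2\norm{\xi_0}_Y$. If $T=\infty$ and $\rho=\lim|y|$, then also
\begin{align}
|x(t)|&\les n^3\bk t^{-7/4}&&(N\ge2),\label{x2}\\
\big||y(t)|-\rho\big|&\le\tfrac12\rho+n\bk t^{-7/4}&&(N=1).\label{y1}
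\end{align}
\end{lemma}

\begin{proof}
Let $A\to\infty$ in \eqref{back} and use \eqref{free}. The pointwise bound on $\xi$ then follows from \eqref{fa}, and the bound on $a$ from \eqref{aF}. Since $|x(0)|\le\norm a_1$, \eqref{change} gives the bound on $x_0$.

Let $N\ge2$. Then $|b|\les n|x|^2$, so $|\dot J|\les n|x|^2(|b|+\norm\xi)+n|x|\norm\xi^2$. Integrating from infinity, we see that $x^*(t)=\sup_{s\ge t}|x(s)|$ satisfies $(x^*)^2\les n^2(x^*)^2+n^3\bk t^{-7/4}x^*$. This is \eqref{x2}.

Let $N=1$. Then $|a|\les n|y|(|x|^3+|b|+\norm\xi)+n\norm\xi^2$. Integrating from infinity gives $||y(t)|-\rho|\les n^2\sup_{s\ge t}|y(s)|+n^3\bk t^{-7/4}$, which implies \eqref{y1}.
\end{proof}

\begin{lemma}\label{shoot}
Consider a continuous family of small $H^1$ data indexed by $\zeta$ in a closed disc. Suppose that, on the boundary circle, $x^\zeta(t)\ne0$ for all $t\ge0$ and $x^\zeta(0)$ has nonzero winding number. Then some member of the family does not relax.
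\end{lemma}

\begin{proof}
By homotopy, for each $T$ there is a $\zeta_T$ with $x^{\zeta_T}(T)=0$. Let $\zeta$ be a limit point as $T\to\infty$. For fixed $s<T$, \eqref{back} restarted at $s$ gives $|x^{\zeta_T}(s)|\les\norm{\ell_s^{\zeta_T}}_2$. By \eqref{free} and continuity of the flow, $|x^\zeta(s)|\les\norm{\ell_s^\zeta}_2$. This tends to zero as $s\to\infty$.
\end{proof}

\subsection{Comparison of two solutions}

We now prove Proposition \ref{cone}. Primes refer to the second solution, and $\delta$ denotes the difference between the two.

\medskip\noindent{\bf Step 1.} Equations for the difference.

Let $u=(x,\xi)$, $|u|=|x|+\norm\xi$ and $\Omega_j(y)=\varpi_j(0,|y|^2)$. Let $\chi=1$ if $N=1$, and $\chi=0$ otherwise. Expanding \eqref{sys} in $u$ gives
\begin{gather*}
\dot z=-i(\Omega_0x,\Omega_1y)+\tilde a,\qquad \tilde a=a^1(y)u+a^2(y,u),\\
i\dot\xi=H\xi+\chi y^2\bar xG+F^1(y)u+F^2(y,u)+\lambda P_c|\xi|^2\xi .
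\end{gather*}
By \eqref{aF}, the parts linear in $u$ satisfy
\[
|a^1u|\les\chi(|y|^4|x|+|y|^2\norm\xi),\qquad \norm{F^1u}_B\les\chi|y|^4|x|+|y|^2\norm\xi .
\]
They are smooth, so a $y$-derivative lowers each power of $|y|$ by one. The remainders $a^2,F^2$ are smooth, are $O(|u|^2)$, and vanish to third order at the origin. Hence their $u$-derivatives are $O((|y|+|u|)|u|)$ and their $y$-derivatives are $O(|u|^2)$.

We separate the phase of $y$ by setting $\vartheta=\int_0^t\Omega_1(y)$ and $v=e^{i\vartheta}y$. Then $\dot v=e^{i\vartheta}\tilde a_y$ and $|\delta\Omega_j|\les(|y|+|y'|)|\delta v|$. Put
\begin{gather*}
q=|u|+|u'|,\qquad q_c=\norm\xi+\norm{\xi'},\qquad m=|y|+|y'|+q,\\
\nu=|\delta u|+|\delta v|,\qquad\Lambda=|\delta v|+m|\delta\vartheta|\ge|\delta y|,\qquad \beta=\chi y^2\,\overline{\delta x},\\
f_1=mq\nu+(q^2+\chi m^3q+\chi mq_c)\Lambda,\qquad f_2=mq(\nu+\Lambda).
\end{gather*}
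Note that $f_1\les f_2$. Subtracting the equations, and using \eqref{tri} for the cubic term, we obtain
\begin{gather}
|\delta\dot x+i\Omega_0(y)\delta x-a_x^1(y)\delta u|\les f_1,\label{D1}\\
|\delta\dot v|\les\chi(m^4|\delta x|+m^2\norm{\delta\xi})+f_1,\label{D2}\\
\norm{i\delta\dot\xi-H\delta\xi-\beta G}_B\les n^2(|\beta|+\norm{\delta\xi})+f_2.\label{D3}
\end{gather}
In \eqref{D2}, the term $|\delta\vartheta||\tilde a'|$ is bounded by the part of $f_1$ containing $\Lambda$.

\medskip\noindent{\bf Step 2.} The case $N\ge2$.

By \eqref{dk} and \eqref{x2}, $\norm{\bk t^{7/8}q}_2\les n$. The quantities
\[
S=\norm{\delta x}_\infty+\norm{\delta v}_\infty,\qquad U=\norm{\bk t^{-1/8}\delta\xi}_2
\]
are finite, and $\Lambda\les\bk tS$. Therefore $\norm{f_1}_1+\norm{\bk t^{-1/8}f_2}_2\les n^2(S+U)$. Integrate \eqref{D1} from infinity, where $\delta x=0$, and \eqref{D2} from zero. Apply Duhamel's formula, \eqref{free} and Lemma \ref{conv} to \eqref{D3}. The result is
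\[
S+U\les|\delta y(0)|+\norm{\delta\xi(0)}_{L^2}+n^2(S+U),
\]
which gives \eqref{lip}.

\medskip\noindent{\bf Step 3.} The case $N=1$: the error terms.

Order the solutions so that $\rho:=\lim|y|\ge\lim|y'|$. Put
\[
d=n\bk t^{-7/4},\qquad \theta=\rho^2+\bk t^{-9/16}.
\]
Lemma \ref{decay} shows that
\begin{equation}\label{hyp}
\begin{gathered}
0\le\rho\les n,\qquad |y|\ge\tfrac12\rho-d,\qquad |y|,|y'|\le2\rho+d,\\
\norm{q/\theta}_\infty+\norm{q/\theta}_4+\norm{q\theta^{-1/2}}_2+\norm{q_c\theta^{-3/2}}_2\les n .
\end{gathered}
\end{equation}
The last term uses $\frac32\cdot\frac9{16}<\frac78$. From here on, localization enters only through \eqref{hyp}.

Let $w=e^{-\kappa t}$ with $\kappa=c_0\rho^4$. The small constant $c_0$ is fixed in Step 4, before $n$. Constants in the present step may depend on it. Put
\[
S=\norm{w\,\delta x}_\infty,\quad U=\norm\beta_w+\norm{\delta\xi}_w,\quad Z=\norm{w\,\delta v}_\infty,\quad \cT=S+U+Z .
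\]
These are finite, also when $\rho=0$, since then $|y|\le d$. From $\rho\le2(|y|+d)$ we get, with constants independent of $c_0$,
\begin{equation}\label{xw}
\rho^2\norm{\delta x}_w\les U+n^2S,\qquad\norm{\theta\,\delta x}_w\les U+S .
\end{equation}
By \eqref{hyp}, $m^2\les\theta$ and
\[
w|\delta\vartheta|\les Z\int_0^te^{-\kappa(t-s)}(\rho+d)\,ds\les\big(1+\rho\min(t,\rho^{-4})\big)Z .
\]
Now $\theta m\les\rho^3+\bk t^{-27/32}$ and $\rho\min(t,\rho^{-4})\le\min(\rho^{-3},t^{3/4})$. The product of these two bounds is $O(1)$, so
\[
w\Lambda\les Z/\theta .
\]
Using $m\les\theta^{1/2}$ again, we find
\[
w(f_1/\theta+f_2)\les q\theta^{-1/2}w\nu+\big[(q/\theta)^2+q\theta^{-1/2}+q_c\theta^{-3/2}\big]Z .
\]
By \eqref{hyp} and \eqref{xw}, it follows that
\begin{equation}\label{err}
\norm{f_1/\theta}_w+\norm{f_2}_w\les n\cT,\qquad\int_0^\infty w^2|\delta x|f_1\les n\cT^2 .
\end{equation}
Since $\int_0^te^{-2\kappa(t-s)}\theta(s)^2ds\les1$, the Schwarz inequality and \eqref{D2} give
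\begin{equation}\label{Z}
Z\les|\delta y(0)|+\norm{\delta\dot v/\theta}_w\les|\delta y(0)|+S+U+n\cT .
\end{equation}

\medskip\noindent{\bf Step 4.} The case $N=1$: the golden rule for the difference.

Let $J_2(y;x)=|x|^2(1+O(|y|^2))$ be the part of $J$ that is quadratic in $x$. Inequality \eqref{J} holds at every small point $(z,\xi)$. Replace $u$ by $\epsilon u$ in it, divide by $\epsilon^2$, and let $\epsilon\to0$. This shows that, for all $u$,
\begin{multline*}
\partial_xJ_2\cdot(-i\Omega_0x+a_x^1u)+\partial_yJ_2\cdot(-i\Omega_1y)\\
=2\bk{\xi,-iy^2\bar xG}+O\big(|y|^4|x|(|y|^2|x|+\norm\xi)\big).
\end{multline*}
We apply this with $\delta u$ in place of $u$. Let $\cJ(t)=J_2(y(t);\delta x(t))$. By \eqref{D1} and $|\tilde a|\les mq$,
\begin{equation}\label{cJ}
\dot\cJ=2\bk{\delta\xi,-i\beta G}+O\big(n^2|\beta|(|\beta|+\norm{\delta\xi})+|\delta x|f_1\big).
\end{equation}
The same two bounds give $|\dot\beta+i\omega\beta|\les n^2(|\beta|+\norm{\delta\xi})+f_2$. Together with \eqref{D3}, this shows that Lemma \ref{FGR} applies to $(\beta,\delta\xi)$ with $f=f_2$.

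Multiply \eqref{cJ} by $w^2$ and integrate over $(0,\infty)$. There is no boundary term at infinity, because $\delta x\to0$. By \eqref{fc}, \eqref{free} and \eqref{err},
\[
\cJ(0)+cU^2\le2\kappa\int_0^\infty w^2\cJ+C\norm{\delta\xi(0)}_{L^2}^2+C(c_0)\,n\cT^2 .
\]
By \eqref{xw}, the first term on the right is at most $Cc_0(U^2+n^4S^2)$. Neither $c$ nor $C$ depends on $c_0$, so we can fix $c_0$ with $Cc_0\le c/2$. Since $w$ is nonincreasing, \eqref{cJ} also gives
\[
S^2\les\cJ(0)+\int_0^\infty w^2|\dot\cJ|\les\cJ(0)+U^2+n\cT^2 .
\]
Thus $S+U\les\norm{\delta\xi(0)}_{L^2}+n^{1/2}\cT$. With \eqref{Z} we conclude that $\cT\les|\delta y(0)|+\norm{\delta\xi(0)}_{L^2}$ for small $n$. This proves Proposition \ref{cone}. \qed

\subsection{Proof of Theorem \ref{main}(i) and (ii)}

Fix $(y_0,\xi_0)$ and let $x_0$ range over $|x_0|\le n_0$. By Lemma \ref{decay}, $x(T)=0$ forces $|x_0|\les n_0^3$. So $x(t)$ never vanishes when $|x_0|=n_0$, and by \eqref{change} $x(0)$ has winding number one on this circle. Lemma \ref{shoot} gives a value of $x_0$ that does not relax.

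The change of coordinates is $O(n_0^2)$-Lipschitz close to the identity. Hence \eqref{lip} implies
\[
|\delta x_0|\les|\delta y_0|+\norm{\delta\xi_0}_{L^2}
\]
for any two data that do not relax. The value found above is therefore unique, and it defines a Lipschitz function $h$. Lemma \ref{decay} gives the size of $h$. Part (ii) follows from Lemma \ref{select}(ii) and $\norm a_1\les n^3$.

Let $\mathcal M$ be the closed set of data that do not relax. By the Lipschitz bound, if $\varphi\in Y$ is close enough to $\phi_0$, then the translates $\mathcal M+t\varphi$, $t\in\R$, are pairwise disjoint. For a Gaussian measure with full support, the Cameron--Martin space is dense, and translations by its elements preserve null sets \cite{Bo}. Choose $\varphi$ in that space. Uncountably many disjoint sets cannot all have positive measure, so $\mathcal M$ is null. \qed

\section{Stabilization regime}

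We prove Theorem \ref{main}(iii). The formula for $\rho$ follows from Lemma \ref{select}(i) and \eqref{change}. Now let $|y_0|\ge C_*n^3$, and put $p=K^{1/2}\sim|y|$ and $P=p^{-2N}$. If $C_*$ is large, then $p(0)\ge C_*n^3/2$.

\medskip\noindent{\bf Step 1.} Lower bound. We claim that
\begin{equation}\label{boot}
P(t)\le2(P(s)+t-s)\qquad(0\le s\le t).
\end{equation}
By continuity, it suffices to assume this up to some time and improve the constant. Put $\tau=P(t)/4\geq1$. Then \eqref{boot} gives $p(s)\les p(t)$ for $0\le t-s\le\tau$. The earlier times contribute
\[
(k_\tau*|b|)(t)\le\norm{k_\tau}_2\norm b_2\les n/\tau\les np^{N+1}.
\]
Hence $|b|+k*|b|\les np^{N+1}$, and \eqref{fa} gives $\norm\xi\les n\bk t^{-3/2}+np^{N+1}$. Also, \eqref{boot} with $s=0$ gives $1/p\les\bk t^{1/2}/p(0)$. By \eqref{K},
\[
|\dot P|\les n^2+\big(n^2\bk t^{-3/2}+n^3p^{-1}\bk t^{-3}\big)P\les n^2+(n^2+C_*^{-1})\bk t^{-3/2}P .
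\]
For $C_*$ large and $n$ small, Gronwall's inequality gives \eqref{boot} with $3/2$ in place of $2$. This proves the claim, and so $p(t)\ge(2P(0)+2t)^{-1/(2N)}$.

\medskip\noindent{\bf Step 2.} Upper bound. As $t\to\infty$ we have $|x|\to\rho>0$ and $p\to0$. So $\tau\to\infty$, and $t-\tau\to\infty$ by Step 1. For large $t$ it follows that $|b(s)|\le C|b(t)|$ whenever $0\le t-s\le\tau$, with $C$ independent of the solution. For each fixed $A$,
\[
(k_\tau*|b|)(t)\le\tau^{-3/2}\norm b_{L^1(0,A)}+\tau^{-1}\norm b_{L^2(A,\infty)} .
\]
Thus $k_\tau*|b|=o(1/\tau)=o(|b|)$. By Step 1, also $\ell^*=O(t^{-3/2})=o(|b|)$. Therefore
\[
k_L*|b|\le(CL^{-1/2}+o(1))|b|,\qquad k*|b|+\norm\xi\les|b| .
\]
With $L$ fixed large and $n$ small, \eqref{fb} and \eqref{K} give $\dot K\le-c|b|^2$ for large $t$. Hence $\dot P\ge c'\rho^{2N}$, and $|y|$ is of exact order $t^{-1/(2N)}$.

\medskip\noindent{\bf Step 3.} The limit. In this step constants may depend on the solution. By gauge invariance, $J=J(x,0)+\Re(\alpha\bar xy)+O(|y|^2)$ with $\alpha=\alpha(|x|)$. Inequality \eqref{J} at $\xi=0$ gives $DJ\,X=O(|b|)=O(|y|^2)$. Since $\bar xy$ rotates with frequency $\varpi_1-\varpi_0\ne0$, this forces $\alpha=0$. By Step 2, $|J(t)-J(\infty)|\les\int_t^\infty|b|^2\les K(t)$. Hence $|x|=\rho+O(|y|^2)$.

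Let $\Theta=\arg x$. Then \eqref{sys} gives $\dot\Theta=-E_\infty+O(|y|^2)$, and in $L^2\loc$,
\[
\psi-Q_0(\rho)e^{i\Theta}=\Phi(x,y)-\Phi(x,0)+O(|y|^2)=y\phi_1+\mathcal R,
\]
where $\mathcal R$ has norm at most $\frac12|y|\norm{\phi_1}_{L^2\loc}$ for large $t$. This completes the proof of Theorem \ref{main}. \qed

\section{The energy space}

In this section $N=1$.

\subsection{Proof of Theorem \ref{energy}(i)}

Let $\psi$ converge to $Q_1(\rho)$ with $\rho>0$, and let $\epsilon>0$ be small compared with $\rho$. By Lemma \ref{select}, there is a $T$ such that
\[
|x(T)|<\epsilon,\qquad\big||y(T)|-\rho\big|<\epsilon,\qquad\norm{\ell_T}_{2}+\norm{\ell_T}_\infty<\epsilon .
\]
The last two inequalities persist on a ball $\mathcal O$ around $(y(T),\xi(T))$ in $\C\times P_cH^1$. Consider solutions with $(y(0),\xi(0))\in\mathcal O$. If $x$ vanishes at some time, then \eqref{back} with $w=1$ gives $|x(0)|\le C\epsilon$. So Lemma \ref{shoot}, on the disc $|x(0)|\le2C\epsilon$, gives a solution that does not relax above each point of $\mathcal O$.

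For any such solution, \eqref{back} and \eqref{fa} give
\[
\norm x_\infty+\norm\xi_\infty+\norm b_2+\norm\xi_2\les\epsilon .
\]
Thus $K$ varies by $O(\epsilon^2)$. It follows that $\rho/2\le|y|\le2\rho$ for all time, and that $\norm x_2\les\epsilon\rho^{-2}$. In particular, the limit is a nonzero excited state. Since $\theta\ge\rho^2$, any two of these solutions satisfy \eqref{hyp} when $\epsilon$ is small enough. They therefore satisfy \eqref{lip}.

So near $\psi(T)$ the set in question is the graph of a Lipschitz function on $\mathcal O$. Near $\psi(0)$ it is the image of this graph under a smooth diffeomorphism. On a small enough neighborhood, that diffeomorphism is $C^1$-close to an affine map. Hence there is an open set of directions along which the translates of this piece are pairwise disjoint, and the piece is null as in Section 3.4. Countably many pieces cover the set, because $H^1$ is separable. \qed

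\subsection{Proof of Theorem \ref{energy}(ii)}

The counterexample is a relaxing solution run backwards in time.

\medskip\noindent{\bf Step 1.} The threshold is not invariant under time reversal.

Let $\psi^\sharp$ have data $y_0=n$, $\xi_0=n^2G$ and $x_0=h(y_0,\xi_0)$. By \eqref{change} and \eqref{dk},
\[
\norm{\bk t^{7/8}(|b|+\norm\xi)}_2\les n^2,\qquad\norm a_1\les n^4 .
\]
So $|x|\les n^4$, $|y|=n+O(n^4)$ and $|b|\les n^6$. The two bounds on $b$ give $\norm b_1=o(n^2)$ as $n\to0$. By Duhamel's formula, $\xi=n^2e^{-itH}G+o(n^2)$ in $L^1_tB^*$. Then \eqref{mod} gives $a_x=-iy^2(\xi,G)+o(n^4)$ in $L^1_t$. Dominated convergence yields
\[
n^{-4}x(0)=-n^{-4}\int_0^\infty e^{i\int_0^t\varpi_0}a_x\,dt\longrightarrow i\int_0^\infty e^{-i\omega t}(e^{-itH}G,G)\,dt=i\bar\Gamma .
\]
The limit has imaginary part $\gamma>0$. Since $y_0$ and $\xi_0$ are real, $x_0$ cannot be real. The conjugate datum has components $(\bar x_0,y_0,\xi_0)$, so by Theorem \ref{main} the solution $\psi$ with $\psi(0)=\overline{\psi^\sharp(0)}$ relaxes.

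\medskip\noindent{\bf Step 2.} The radiation emitted by $\psi$.

For $\psi$ we have $2J+K=n^2+O(n^4)$ and $K(\infty)=0$. The integral in \eqref{lT} is $O(\min(n^3,n/t))$, so $\norm{\ell_T}_2\les n^2$ for all $T$. By \eqref{mono},
\[
c\int_{t_1}^{t_2}|b|^2\le J(t_2)-J(t_1)+Cn^4\qquad(t_1<t_2).
\]
Let $\sigma\ge n^2$. If $|b(t)|\le\sigma n^3$, then $J(t)\les\sigma n^2$ or $K(t)\les\sigma n^2$. Use the last inequality on $(0,t)$ in the first case and on $(t,\infty)$ in the second. This gives
\[
\int_{\{|b|\le\sigma n^3\}}|b|^2\les\sigma n^2 .
\]
Each of the $O(\log\frac1n)$ dyadic ranges of $|b|$ above $n^5$ therefore contributes $O(1/n)$ to $\int|b|$. Hence $|b|$ belongs to the class $\mathcal Z$ of functions $g_1+g_2$ with
\[
\norm{g_1}_1\les n^{-1}\log\tfrac1n,\qquad\norm{g_2}_2\les n^2 .
\]
This class is stable under convolution with $k(|\cdot|)$. So $\norm\xi\in\mathcal Z$ by \eqref{fa}. Duhamel's formula and \eqref{disp} then show that $t\mapsto\norm{e^{itH}\xi(T)}$ is in $\mathcal Z$, uniformly in $T$.

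\medskip\noindent{\bf Step 3.} Two exceptional values.

Choose $T$ with $|y(T)|\le n^3$, and decompose
\[
\overline{\psi(T)}=x_1\phi_0+Q_1(y_1)+\xi_1 .
\]
Here $|x_1|\sim n$, $|y_1|\les n^3$ and $\norm{\xi_1}_{H^1}\les n$. The solution with this datum reaches $\psi^\sharp(0)$ at time $T$, so it does not relax.

Now replace $x_1$ by $\zeta$ with $|\zeta|\le n^{3/2}$, and mark the new solution by a prime. By \eqref{change}, $\xi'(0)-\overline{\xi(T)}=O(n^3)$ in $\Sigma$. So $\ell'$ and $\ell'^*$ are in $\mathcal Z$. Lemma \ref{select}(i) gives $|z'|\les n^{3/2}$ for all time, and hence $|b'|\les n^{9/2}$. Integrating \eqref{J} and \eqref{fb} over $(0,t)$ as in the proof of \eqref{fc}, we obtain
\begin{align*}
J'(t)-J'(0)&\ge c\norm{b'}_2^2-C\int_0^t|b'|\,\ell'^*-Cn^4\\
&\ge c\norm{b'}_2^2-Cn^{7/2}\log\tfrac1n-Cn^2\norm{b'}_2-Cn^4\ \ge\ -C'n^{7/2}\log\tfrac1n .
\end{align*}
On the circle $|\zeta|=n^{3/2}$ we have $x'(0)=\zeta+O(n^3)$ and $J'(0)\sim n^3$. So $x'(t)$ never vanishes there. Lemma \ref{shoot} gives a $\zeta$ with $|\zeta|\le n^{3/2}$ whose solution does not relax, and $\zeta\ne x_1$. \qed

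\end{document}
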